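\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RP}{{\mathbb RP}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\sm}{\setminus}
\newcommand{\F}{{\mathcal F}}

\begin{document}

\title[Knots not separated by finite-order invariants]
{Finite-order invariants do not separate centrally symmetric knots in $\R^3$,
nor knots in closed non-orientable 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\section{Introduction}

We construct non-isotopic knots with equal integer-valued invariants of all
finite orders in three settings: among centrally symmetric knots in $\R^3$, in
every closed non-orientable 3-manifold, and in many orientable connected sums,
homology spheres included. The integers can be replaced by any Abelian group
without 2-torsion.

Our starting point is an example of V.~A.~Vassiliev \cite{V98}. Among binary
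forms of even degree without multiple real zeros, the positive and the negative
forms make up two different components, yet no invariant of finite order
separates them. He observed that nothing of this kind was known for knots in
$\R^3$.

Like the problem about a single form, the problem about knots has an even and an
odd case. A triple of binary forms of degree $d$, restricted to the unit circle,
is a closed curve $f$ in $\R^3$. For even $d$ it factors through $\RP^1$, and as
$d$ grows we obtain all ordinary knots. For odd $d$ it satisfies
$f(\theta+\pi)=-f(\theta)$, and we obtain all centrally symmetric knots. We show
that in the odd case the invariants are incomplete, and that they fail on
\emph{every} hyperbolic knot. As in \cite{V98}, what they miss is the sign of a
function, in our case of $\log|f|$.

Finite-order invariants were introduced in \cite{V90}. For knots in other
3-manifolds see \cite{Kal} and \cite{V97}; the latter paper also treats
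non-orientable manifolds. M.~Eisermann \cite{E04} proved that these invariants
do not separate knots in Whitehead manifolds, which are open and contractible.
Our mechanism is different: a twist of order two acts unipotently on invariants
of bounded order, and so acts trivially modulo 2-torsion. This is related to the
polynomial behaviour of invariants on twist sequences, see \cite{E03}. Its
closest precedent is the fact that invariants without 2-torsion do not separate
braids on the sphere \cite{KV}. Most of the work below goes into showing that
the twisted knot is really a new one. The use of satellites for this purpose
follows G.~Kuperberg \cite{K96}.

Two limitations should be stated. We do not settle the even case, that is, the
completeness problem for ordinary knots in $\R^3$; see \cite{K26} for recent
work on it. We also do not claim that our knots have equal invariants with
values in $\Z_2$.

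\section{Main result}

{\sc Notation.} Knots are smooth and parametrized, hence oriented. Let $W$ be a
3-manifold, and let $\F_0$ be the free Abelian group generated by the isotopy
classes of knots in the interior of $W$. Let $S$ be an immersed circle whose
only singularities are $m$ transverse double points. At each of them declare one
of the two resolutions positive, and let $[S]\in\F_0$ be the alternating sum of
all $2^m$ resolutions of $S$. Our choices affect only the sign of $[S]$, so no
orientation of $W$ is needed. Let $\F_m$ be the subgroup generated by all such
$[S]$. An \emph{invariant of order $\le n$} is a homomorphism from
$\F_0/\F_{n+1}$ to an Abelian group.

We call two knots $K,K'$ \emph{indistinguishable} if
$$2^n(K-K')\in\F_{n+1}\qquad\text{for all } n\ge 0 .$$
Then all finite-order invariants with values in groups without 2-torsion agree
on $K$ and $K'$. This is an equivalence relation, and it is preserved by
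embeddings of $W$ into other 3-manifolds.

An \emph{odd knot} is an embedding $f:\R/2\pi\Z\to\R^3$ such that
$f(\theta+\pi)=-f(\theta)$. It misses the origin, and therefore covers a
non-contractible knot in
$$M_0=(\R^3\sm 0)/\pm 1\;\cong\;\RP^2\times\R .$$
The two lifts $\pm f$ of a knot in $M_0$ differ by a shift of the parameter.
Hence the components of the space of odd knots are the isotopy classes of
non-contractible knots in $M_0$. At a generic point of the discriminant an odd
curve has one symmetric pair of double points, that is, one double point in
$M_0$. So the finite-order invariants of odd knots are those of knots in $M_0$.
The \emph{inversion} of $f$ is the odd knot $f^*=f/|f|^2$.

Let $\Phi\subset W$ be a properly embedded disc or sphere with a collar
$\Phi\times[0,1]$. The \emph{twist} along $\Phi$ is the identity outside the
collar and rotates each slice $\Phi\times s$ through an angle that grows from
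$0$ to $2\pi$.
\medskip

{\sc Main Theorem.} {\it 1. Every odd knot $f$ is indistinguishable from $f^*$.
If $f$ is hyperbolic as a knot in $S^3$, then $f$ and $f^*$ lie in different
components of the space of odd knots.

2. For any $r$, every closed connected non-orientable 3-manifold contains $2^r$
knots that are pairwise indistinguishable and pairwise non-isotopic.

3. Let $M=M_1\# M_2$ be closed and orientable. Suppose that each $M_i$ has a
prime summand which is aspherical, or whose fundamental group is finite with
non-cyclic Sylow 2-subgroups. Let $\tau$ be the twist along the sphere of the
connected sum. Then every hyperbolic knot $K\subset M$ is indistinguishable from
$\tau K$ and is not isotopic to it.}
\medskip

Part 2 applies, in particular, to all closed non-orientable hyperbolic
manifolds. Part 3 applies to the connected sum of two Poincar\'e spheres. By
Proposition 1(a) below, every free homotopy class in part 3 contains hyperbolic
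knots.
\medskip

{\bf Main example.} The curves
$$f_\pm(\theta)=\bigl((2\pm\sin10\theta)\cos3\theta,\
(2\pm\sin10\theta)\sin3\theta,\ \cos5\theta\bigr)$$
are given by triples of forms of degree 13. The curve $f_+$ meets each
half-plane bounded by the vertical axis in three points. These points run along
the figure eight $(2+\sin 2t,\cos t)$, $t=5\theta$, with phase shifts $2\pi/3$,
so they never collide. Ordered by height, the lower and the upper pair change
places alternately, with opposite signs, at the multiples of $\pi/3$. Hence
$f_+$ is the closure of the braid $(\sigma_1\sigma_2^{-1})^5$, which is the
hyperbolic knot $10_{123}$.

Let $(\varrho,x_3)$ be the coordinates in the half-plane. The inversion and the
map $(\varrho,x_3)\mapsto(4-\varrho,x_3)$ are two embeddings of the rectangle
$[1,3]\times[-1,1]$ into the half-plane. Both commute with $x_3\mapsto -x_3$,
preserve the sign of $x_3$, and reverse the direction of the $\varrho$-axis. By
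shrinking the rectangle we see that they are isotopic through embeddings with
the same properties. So $f_-$ lies in the component of $f_+^*$. Thus $f_+$ and
$f_-$ cannot be joined by a path of odd knots of any degree, but all their
integer-valued invariants of finite order coincide.
\medskip

{\bf Facts about 3-manifolds.} Call a compact 3-manifold \emph{simple} if it is
$P^2$-irreducible and boundary-irreducible, and all properly embedded two-sided
incompressible surfaces of Euler characteristic zero in it are boundary
parallel. We need the following known results.
\medskip

{\sc Proposition 1.} {\it (a) {\rm (Myers \cite{My}.)} Any knot in a closed
connected 3-manifold, orientable or not, is homotopic to a knot with simple
exterior. In the orientable case this knot is hyperbolic by Thurston's theorem.

(b) {\rm (Characteristic splitting, see \cite[\S 3]{Bo}.)} Up to isotopy, a
compact $P^2$-irreducible 3-manifold contains a unique minimal family of
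disjoint two-sided essential tori and Klein bottles, such that each
complementary piece is Seifert fibered or contains no essential torus or Klein
bottle.

(c) {\rm (Mostow rigidity and \cite{Wa}.)} If $K$ is a hyperbolic knot in a
closed orientable manifold $M$, then the group of isotopy classes of
diffeomorphisms of $(M,K)$ is realized by a finite group of diffeomorphisms. If
$M=S^3$, then this finite group acts faithfully on $K$ by the Smith conjecture
\cite{MB}, so its subgroup preserving the orientation of $K$ is cyclic.

(d) {\rm (Hendriks \cite{He}.)} Under the assumptions of part 3 of the main
theorem, $\tau$ is not homotopic to the identity.

(e) {\rm (Equivariant sphere theorem \cite{MSY}.)} A finite group of
diffeomorphisms of a closed orientable 3-manifold preserves some finite family
of disjoint spheres, all of whose complementary pieces become irreducible after
their boundary spheres are capped with balls.} \quad $\Box$
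\medskip

We also use Smith theory \cite[Ch.~III]{Br}. For a prime $p$, the fixed set of a
$\Z_p$-action on a contractible manifold is $\Z_p$-acyclic, and that of an
action on a homology sphere is empty or a $\Z_p$-homology sphere.

\section{Proof of the main theorem}

{\sc Lemma 1.} {\it Let $\tau$ be the twist along a disc or a sphere
$\Phi\subset W$. Suppose that $\tau^2$ is isotopic to the identity, by an
isotopy that may move $\partial W$. Then every knot $K\subset W$ is
indistinguishable from $\tau K$.}
\medskip

{\it Proof.} First we show that
\begin{equation}
\label{unip} (\tau-1)\F_m\subset\F_{m+1}.
\end{equation}
Let $S$ have $m$ double points. After an ambient isotopy, $S$ meets the collar
of $\Phi$ in finitely many segments $x_i\times[0,1]$, and its double points lie
outside the collar. If $\Phi$ is a sphere, we can also put all $x_i$ in a disc
centered at a pole of the rotation. Then $\tau S$ is obtained from $S$ by
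replacing these segments with the full twist braid. This braid is pure, so
finitely many crossing changes inside the collar make it trivial. Each of them
changes the alternating sum of resolutions by $\pm[S']$, where $S'$ has $m+1$
double points. This proves (\ref{unip}).

On $\F_0$ we have $\tau^2=1$, and so $(\tau-1)^2=-2(\tau-1)$. Therefore
$$(-2)^n(\tau K-K)=(\tau-1)^{n+1}K\in\F_{n+1}. \quad\Box$$

Let $D\subset\C$ be the unit disc, and let
$$V=(D\times\R)\big/\bigl((z,t)\sim(\bar z,t+1)\bigr)$$
be the solid Klein bottle. It has two involutions
$$R(z,t)=(-z,t),\qquad \rho(z,t)=(-\bar z,t).$$

{\sc Lemma 2.} {\it Both $R$ and $\rho$ are isotopic to the twist along a
meridian disc of $V$.}
\medskip

{\it Proof.} Every smooth function $\varphi:\R\to\R$ with
$\varphi(t)+\varphi(t+1)=2\pi$ defines a diffeomorphism
$(z,t)\mapsto(e^{i\varphi(t)}z,t)$ of $V$. Such functions form a convex set. The
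constant $\pi$ gives $R$. A function that equals $0$ near $t=0$ and grows on
$[0,1]$ to $2\pi$ gives the twist. Finally, the translations
$(z,t)\mapsto(z,t+s)$, $s\in[0,1]$, join the identity to the map
$(z,t)\mapsto(\bar z,t)$, so $\rho$ is isotopic to $R$. \quad $\Box$
\medskip

Since $R^2$ is the identity, Lemma 1 applies to this twist.
\medskip

{\sc Corollary.} {\it Every knot $L\subset V$ is indistinguishable from $R(L)$
and from $\rho(L)$.} \quad $\Box$
\medskip

{\sc Remark.} The argument also applies to links, and there the powers of 2
cannot be dropped. The map $\rho$ exchanges the components of the link
$\{z=\pm1/2\}$. Project $V$ to a M\"obius band by forgetting ${\rm Re}\,z$, and
count modulo 2 the crossings at which the first component has the larger
${\rm Re}\,z$. This invariant of order 1 takes different values for the two
numberings of the components.
\medskip

{\it Proof of part 1.} On the complement of the $x_3$-axis in $\R^3$ introduce
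the coordinates
$$z=\log|x|+\frac{i\,x_3}{\sqrt{x_1^2+x_2^2}},\qquad
t=\frac1\pi\arg(x_1+ix_2).$$
The central symmetry becomes $(z,t)\mapsto(\bar z,t+1)$, and the inversion
becomes $(z,t)\mapsto(-\bar z,t)$. A generic odd knot misses the axis, so its
image in $M_0$ lies in a solid Klein bottle $\{|z|\le c\}$. By the Corollary,
$f$ and $f^*$ are indistinguishable.

Now let the image $K$ of $f$ be hyperbolic, and suppose that $f$ and $f^*$ lie
in the same component. Denote by $\iota$ the central symmetry of
$S^3=\R^3\cup\infty$; its fixed points are $0$ and $\infty$. Extend the isotopy
from $f^*$ to $f$ to a compactly supported isotopy of $M_0$, lift it to $S^3$,
and compose its final map with the inversion. We obtain a diffeomorphism $g$ of
$S^3$ which commutes with $\iota$, exchanges $0$ and $\infty$, and preserves $K$
together with its orientation.

Both $g$ and $\iota$ define elements of the finite cyclic group $G$ from
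Proposition 1(c). The class of $\iota$ has order 2. It is not a square in $G$,
because $\iota$ reverses the orientation of $S^3$. Hence $|G|=2m$ with $m$ odd,
and the class of $g^m$ is trivial or equal to that of $\iota$. Replacing $g$ by
$g^m$ or $g^m\iota$, we keep all the listed properties and can assume in
addition that $g$ is homotopic to the identity on $X=S^3\sm K$.

Then $g$ has a lift $\tilde g$ to the universal cover $\tilde X\cong\R^3$ which
commutes with the deck group $\Gamma$. Choose a point $y\in\tilde X$ over $0$,
and let $\tilde\iota$ be the lift of $\iota$ that fixes $y$. It is an
involution. The map $\tilde g\tilde\iota\tilde g^{-1}$ is another lift of
$\iota$, and conjugation by it induces the same automorphism of $\Gamma$ as
conjugation by $\tilde\iota$. So the two lifts differ by a central element of
$\Gamma$. The center of $\Gamma$ is trivial, hence they coincide.

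Thus $\tilde\iota$ fixes both $y$ and the point $\tilde g(y)$, which lies over
$\infty$. The fixed set of $\tilde\iota$ lies over $\{0,\infty\}$, so it is
disconnected. This contradicts Smith theory. \quad $\Box$
\medskip

For part 2 we need a knot in $V$ that remembers the twist. Let $D_3$ be the disc
with three holes. Consider the diffeomorphisms of $D_3$ that preserve the outer
boundary circle, up to isotopies that may move the boundary. They form the group
$PGL_2(\Z)$. Here determinant $-1$ corresponds to reversal of orientation, the
permutation of the holes is given by reduction modulo 2, and hyperbolic matrices
give pseudo-Anosov classes, see \cite{FM}. Let $P$ be the mapping torus of the
class
$$A=\begin{pmatrix}1&1\\1&0\end{pmatrix}.$$
This class reverses orientation and permutes the holes cyclically. Therefore
$$P=V\sm{\rm int}\,j(V),$$
where $j:V\to{\rm int}\,V$ parametrizes a tubular neighborhood of a closed braid
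with three strands. We choose $j$ so that it acts on $\pi_1(V)=\Z$ as
multiplication by $+3$. The orientable double cover of $P$ has monodromy $A^2$,
so it is hyperbolic by Thurston's theorem. Hence $P$ is simple.
\medskip

{\sc Lemma 3.} {\it Suppose that a diffeomorphism $g$ of $V$ preserves $j(V)$
and acts trivially on $\pi_1(V)$. Then $g|_{\partial V}$ is isotopic to the
identity.}
\medskip

{\it Proof.} We can assume that $g$ fixes a base point in $\partial V$. Write
$\Gamma=\pi_1(P)=F\rtimes\langle u\rangle$, where $F=\pi_1(D_3)$ is the kernel
of the map $\Gamma\to\pi_1(V)$. Then $g_*(F)=F$ and $g_*(u)\in uF$. The boundary
subgroups of $F$ are the intersections of $F$ with the boundary subgroups of
$\Gamma$. So $g_*$ permutes their conjugacy classes and preserves the class of
the outer one. By the Dehn--Nielsen--Baer theorem, the outer class of $g_*|_F$
is an element $B\in PGL_2(\Z)\subset{\rm Out}(F)$. It commutes with $A$, because
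$g_*(u)\in uF$.

The traces of $A$ and $-A$ differ, so a matrix representing $B$ commutes with
the matrix $A$. It is then a unit of the ring
$\Z[A]\cong\Z[(1+\sqrt5)/2]$, and all such units are $\pm A^k$. Hence, after
composition with an inner automorphism of $\Gamma$, the map $g_*$ becomes the
identity on $F$. It then fixes $u$ as well, since $F$ has trivial center. So
$g_*$ is the conjugation by some $\gamma\in\Gamma$.

This $\gamma$ normalizes $H=\pi_1(\partial V)$. The group $H$ maps onto
$\pi_1(V)$, and $H\cap F$ is a maximal cyclic subgroup of the free group $F$,
hence is its own normalizer in $F$. It follows that $\gamma\in H$. Thus
$g|_{\partial V}$ is homotopic to the identity, and therefore isotopic to it
\cite{Ep}. \quad $\Box$
\medskip

{\sc Lemma 4.} {\it Let $V$ be embedded in a closed 3-manifold $M$, and let $h$
be a diffeomorphism of $M$ that is isotopic to the identity and preserves $V$.
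Then $h|_{\partial V}$ is not isotopic to $R|_{\partial V}$.}
\medskip

{\it Proof.} Suppose that it is. Let $Y\to M$ be the bundle of pairs of linearly
independent tangent vectors. Lift the curves $a=\{z=1\}$ and $b=\{z=-1\}=R(a)$
to $Y$ by means of their tangent vectors and an outward normal of $V$. The
isotopy from the identity to $h$, followed by an isotopy of $\partial V$, gives
a homotopy between these two loops in $Y$. Write $z=x+iy$ and shrink $a$ and $b$
radially to the core $c$ of $V$. We find that the loops
$(c;\partial_t,\partial_x)$ and $(c;\partial_t,-\partial_x)$ are homotopic in
$Y$.

Close this homotopy up to a map $T^2\to M$ by adding the constant homotopy of
$c$. Over the added annulus take the pair of vector fields
$$\partial_t,\qquad
\cos(\pi s)\,\partial_x+\sin(\pi s)\cos(\pi t)\,\partial_y,\qquad s\in[0,1].$$
The second field is well defined, because $\partial_y$ and $\cos(\pi t)$ both
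change sign under $t\mapsto t+1$. It has a single zero, at $s=t=1/2$, and this
zero is transverse in the normal bundle of $c$.

So the pullback of $TM$ to $T^2$ has two sections that are dependent at exactly
one point, and transversally so. Hence its class $w_2$ is non-zero. On the other
hand, $w_2(M)=w_1(M)^2$ by Wu's formula, and the square of every class in
$H^1(T^2,\Z_2)$ vanishes. This is a contradiction. \quad $\Box$
\medskip

{\it Proof of part 2.} By Proposition 1(a), our manifold $M$ contains an
orientation-reversing knot with simple exterior $E$. Let $e_1:V\to M$
parametrize its tubular neighborhood. For
$\varepsilon=(\varepsilon_1,\ldots,\varepsilon_r)\in\{0,1\}^r$ put
$$e_{i+1}=e_i\circ R^{\varepsilon_i}\circ j,\qquad V_i=e_i(V),$$
and let $K_\varepsilon$ be the core of $V_{r+1}$. Changing one entry
$\varepsilon_i$ replaces a knot $e_i(L)$, $L\subset V$, by $e_i(R(L))$. By the
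Corollary, all the $K_\varepsilon$ are indistinguishable.

The Klein bottles $\partial V_1,\ldots,\partial V_r$ cut the exterior of
$K_\varepsilon$ into a chain of simple pieces: $E$ and $r$ copies of $P$. Hence
this exterior is $P^2$-irreducible, and these Klein bottles are essential. A
union of two or more consecutive pieces contains an essential Klein bottle. It
is not Seifert fibered, because it contains a $\pi_1$-injective copy of $P$,
whose double cover is hyperbolic of finite volume. So
$\partial V_1,\ldots,\partial V_r$ is the characteristic family of
Proposition 1(b).

Suppose that $\varepsilon\ne\varepsilon'$, and that a diffeomorphism $h$
isotopic to the identity takes $K_\varepsilon$ to $K_{\varepsilon'}$. Mark by
primes the objects built from $\varepsilon'$. By the uniqueness of tubular
neighborhoods and of the characteristic family, we can assume that
$h(V_k)=V'_k$ for all $k\le r+1$. Let $i$ be the first index at which
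$\varepsilon$ and $\varepsilon'$ differ, say $\varepsilon_i=0$ and
$\varepsilon'_i=1$. Then $e_i=e'_i$, and
$$g=R\circ e_i^{-1}\circ h\circ e_i$$
is a diffeomorphism of $V$ that preserves $j(V)$. It acts trivially on
$\pi_1(V)$, since $K_\varepsilon$ and $K_{\varepsilon'}$ represent the same
non-zero element of $\pi_1(V_i)$. By Lemma 3, the restriction of
$e_i^{-1}he_i$ to $\partial V$ is isotopic to $R$. This contradicts Lemma 4.
\quad $\Box$
\medskip

The last ingredient is a case of the results of Chen and Tshishiku \cite{CT} on
the realization of sphere twists by finite groups. We include the short proof.
\medskip

{\sc Proposition 2.} {\it Let $M$ be as in part 3 of the main theorem. If a
periodic orientation-preserving diffeomorphism $h$ of $M$ induces the trivial
outer automorphism of $\pi=\pi_1(M)$, then $h$ is the identity.}
\medskip

{\it Proof.} Otherwise, passing to a power, we can assume that $h$ has prime
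order $p$. It has a lift $\tilde h$ to the universal cover that commutes with
$\pi$. The group $\pi$ is a non-trivial free product, so its center is trivial,
and $\tilde h^p=1$.

Take an $h$-invariant family of spheres as in Proposition 1(e). Let $T$ be the
tree dual to its preimage in the universal cover. The group $\pi$ acts on $T$
with trivial edge stabilizers. Let $Q$ be the prime summand of $M_1$ given by
the assumption of part 3. It is irreducible, so it is one of the capped pieces.
Choose a vertex $v$ of $T$ over this piece. Its stabilizer $G\cong\pi_1(Q)$ is
non-cyclic and is a proper subgroup of $\pi$.

The vertex $v$ is the only one fixed by $G$. Since $\tilde h$ commutes with
$\pi$, it fixes $v$ and all its translates. Hence it fixes some edge at $v$. So
$\tilde h$ preserves the piece of the universal cover corresponding to $v$, and
also one of the boundary spheres of this piece.

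Cap all the boundary spheres, and extend the actions of $G$ and $\tilde h$ by
coning. We get the universal cover of $Q$, which is contractible or a homotopy
sphere. On it $\tilde h$ acts non-trivially, preserves orientation, and has a
fixed point. By Smith theory its fixed set is a line or a circle. The group $G$
preserves this set and acts on it freely and properly discontinuously. Hence $G$
is cyclic, a contradiction. \quad $\Box$
\medskip

{\it Proof of part 3.} Since $\pi_1(SO(3))=\Z_2$, the square of $\tau$ is
isotopic to the identity. By Lemma 1, $K$ and $\tau K$ are indistinguishable.

Suppose that they are isotopic. Then $\tau$ is isotopic to a diffeomorphism
preserving $K$. By Proposition 1(c), it is then isotopic to a periodic
diffeomorphism $h$. A sphere twist preserves orientation and acts trivially on
$\pi_1(M)$, so $h$ is the identity by Proposition 2. This contradicts
Proposition 1(d), and the last part of the theorem follows. \quad $\Box$

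\end{document}
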